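\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{{\bf E}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Harmonic functions in the quarter plane: a short proof]{Positive discrete harmonic functions\\ in the quarter plane:\\ a short proof of Raschel's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Raschel's formula for the positive harmonic function of a random walk with small steps and zero drift, killed on the boundary of the quarter plane. A summation by parts against one explicit test function bounds the growth of every positive harmonic function, and a Cayley transform turns the kernel curve into an ellipse. The formula then follows from Schwarz reflection and Cauchy's estimates. As an application, we recover the existence and the uniqueness of the harmonic function. We also treat the walks with diagonal steps only, which have to be excluded from the original statement.
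\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Context}
To condition a random walk to stay in a cone, one needs a positive harmonic function for the walk killed when it leaves the cone. Such functions are seldom explicit. An exception is the class of walks in the quarter plane with small steps and zero drift. The main theorem of Raschel \cite{Ra} expresses the generating function of any positive harmonic function of such a walk in terms of sines and arcsines, and shows in particular that this function is unique up to a factor. Four lines of work bear on that theorem.

\begin{enumerate}[label=\arabic*.,leftmargin=*,itemsep=3pt]
\item The original argument turns a functional equation into a boundary value problem on a domain bounded by a quartic curve. It uses large deviations to bound a radius of convergence, the study of the kernel in \cite{FIM}, an analytic continuation, the theory of boundary value problems with a shift, and a conformal gluing function computed in \cite{FR}. The delicate point is to show that the solution has degree one in the gluing function.\footnote{In Section 3.2 of the arXiv version of \cite{Ra}, this is deduced from the assertion that a rational function whose reciprocal is a polynomial has a single pole. The function $1/(X^3-z_0)$, with $z_0\neq0$, shows that a further argument is needed. Lemma \ref{lem:growth} below provides one.}

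\item Uniqueness is now known for much more general walks and cones. Bouaziz, Mustapha and Sifi \cite{BMS}, and then Mustapha and Sifi \cite{MS}, obtain it by discrete potential theory. Duraj, Raschel, Tarrago and Wachtel \cite{DRTW} obtain it from the asymptotics of the Green function, building on \cite{DW}. These proofs do not produce the formula.

\item Hoang, Raschel and Tarrago \cite{HRT}, Hoang \cite{Ho} and Nessmann \cite{Ne} describe all signed harmonic functions by means of conformal mappings. They form a space of infinite dimension, in which the positive function remains to be located. For the walks with large negative jumps studied in \cite{HRT}, its location is stated there as a conjecture.

\item For special values of the correlation of the steps, the harmonic function is a polynomial. It is constructed directly by Humbert and Raschel \cite{HR} and by Denisov, Elizarov and Wachtel \cite{DEW}.
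\end{enumerate}

\subsection*{Results}
We prove the theorem of \cite{Ra}, with its explicit constants, using only Taylor's formula and the contents of a first course in complex analysis. No result of the works above is assumed. The steps are the following.

\begin{enumerate}[label=\arabic*.,leftmargin=*,itemsep=3pt]
\item We bound the growth of any positive harmonic function by a single summation by parts (Section \ref{sec:growth}). This estimate gives both the radius of convergence and the degree one.

\item In the variables $u=\frac{1+x}{1-x}$ and $v=\frac{1+y}{1-y}$, the kernel curve is an ellipse around the origin (Section \ref{sec:kernel}). Once it is parametrized by cosines, the two unknowns of the functional equation become one analytic function on a strip, real on both edges. The growth bound forces it to be a constant plus a multiple of a cosine (Section \ref{sec:solution}). This is the formula; Sections \ref{sec:w} and \ref{sec:constants} only rewrite it in its original form (Theorem \ref{thm:main}).

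\item Uniqueness follows, and the same growth bound gives existence (Section \ref{sec:application}).

\item The hypotheses of \cite{Ra} allow walks whose steps are all diagonal. For these, the formula of \cite{Ra} is undefined and uniqueness is false. We obtain the correct statement by the same method (Section \ref{sec:diagonal}).
\end{enumerate}

Several ingredients are borrowed. The functional equation is that of \cite{Ra}, where the approach is credited to a suggestion of Denisov and Wachtel. Lifting both unknowns to a covering of the kernel curve is Malyshev's method \cite{FIM}, and rational parametrizations of this curve in the zero drift case are given in \cite{FIM,FR}. Ellipses and generalized Chebyshev functions play a similar role for reflected Brownian motion in the work of Franceschi and Raschel \cite{FrR}. The proof of the growth bound combines three classical devices: test functions for a priori estimates (see, e.g., \cite{MP}), Kato's inequality \cite{Ka}, and Lyapunov functions built from powers of a classical harmonic function of a wedge \cite{AIM}. We are not aware of an earlier appearance of Lemma \ref{lem:growth} or of the identity \eqref{eq:Q}, on which the simplification rests.

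\section{The functional equation and the growth of harmonic functions}

\subsection{Walks and harmonic functions}
Let $(\xi,\eta)$ be a step of the walk, and put $p_{i,j}={\bf P}[(\xi,\eta)=(i,j)]$. The hypotheses of \cite{Ra} are:
\begin{enumerate}[label=(H\arabic*)]
\item $\xi,\eta\in\{-1,0,1\}$ and $p_{0,0}=0$;
\item no three consecutive terms of $p_{1,1}$, $p_{1,0}$, $p_{1,-1}$, $p_{0,-1}$, $p_{-1,-1}$, $p_{-1,0}$, $p_{-1,1}$, $p_{0,1}$ all vanish;
\item $\E[\xi]=\E[\eta]=0$.
\end{enumerate}
From Section \ref{sec:kernel} to Section \ref{sec:application} we also assume:
\begin{enumerate}[label=(H\arabic*),start=4]
\item ${\bf P}[\xi\eta=0]>0$, that is, some step is not diagonal.
\end{enumerate}
Nothing is lost, since Section \ref{sec:diagonal} shows that the theorem of \cite{Ra} fails for every walk violating (H4).

By (H2), the steps do not lie on a line through the origin. We can therefore define $\sigma_1,\sigma_2>0$, $\theta\in(0,\pi)$ and $\alpha$ by
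\[
\sigma_1^2=\E[\xi^2],\qquad \sigma_2^2=\E[\eta^2],\qquad \E[\xi\eta]=-\sigma_1\sigma_2\cos\theta,\qquad \alpha=\pi/\theta .
\]
We write ${\bf N}=\{1,2,\ldots\}$ and $\ii=\sqrt{-1}$. The generator of the walk and its adjoint act on functions on ${\bf Z}^2$ by
\[
\Delta f(m)=\E[f(m+(\xi,\eta))]-f(m),\qquad \Delta^*g(m)=\E[g(m-(\xi,\eta))]-g(m).
\]
We call $f$ a \emph{positive harmonic function} if:
\begin{enumerate}[label=(P\arabic*)]
\item $\Delta f=0$ on ${\bf N}^2$;
\item $f=0$ outside ${\bf N}^2$;
\item $f>0$ on ${\bf N}^2$.
\end{enumerate}

\subsection{The functional equation}
The generating function of a positive harmonic function $f$ and the kernel of the walk are
\[
H(x,y)=\sum_{i,j\geq1}f(i,j)x^{i-1}y^{j-1},\qquad L(x,y)=\E[x^{1-\xi}y^{1-\eta}]-xy .
\]
The polynomial $L(x,0)=p_{1,1}+p_{0,1}x+p_{-1,1}x^2$ is not zero, since ${\bf P}[\eta=1]=\sigma_2^2/2$. Its coefficients are non-negative, as are those of $L(0,y)$. Hence the series
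\[
A(x)=L(x,0)H(x,0),\qquad B(y)=L(0,y)H(0,y)
\]
have non-negative coefficients.

\begin{lem}[\cite{Ra}]
As formal power series,
\begin{equation}\label{eq:fe}
L(x,y)H(x,y)=A(x)+B(y)-A(0).
\end{equation}
\end{lem}

\begin{proof}
For $i,j\geq1$, the coefficient of $x^iy^j$ in $LH$ is $\Delta f(i,j)=0$. The right-hand side of \eqref{eq:fe} collects the remaining terms of $LH$.
\end{proof}

\subsection{A bound on the growth}\label{sec:growth}
The next lemma is where positivity is put to work. We state it for superharmonic functions, in view of Section \ref{sec:application}.

\begin{lem}\label{lem:growth}
There exist a finite non-empty set $K\subset{\bf N}^2$ and a constant $M$ with the following property. If $f\geq0$ vanishes outside ${\bf N}^2$ and $\Delta f\leq0$ on ${\bf N}^2$, then
\[
\sum_{i,j\geq1}\frac{f(i,j)}{(i+j)^{2\alpha+2}}\leq M\sum_{m\in K}f(m).
\]
\end{lem}

\begin{proof}
The linear map $\phi(i,j)=i/\sigma_1+e^{\ii\theta}j/\sigma_2$ sends the closed quadrant onto the sector $\{0\leq\arg\zeta\leq\theta\}$. The centered variable $Z=\phi(\xi,\eta)$ satisfies
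\[
\E[Z^2]=1-2e^{\ii\theta}\cos\theta+e^{2\ii\theta}=0,\qquad \E[|Z|^2]=2\sin^2\theta,
\]
so its real and imaginary parts are uncorrelated, each with variance $\sin^2\theta$. Consider
\[
G(\zeta)=(\operatorname{Im}\zeta^{-\alpha})^2 .
\]
This function is smooth on the closed sector minus its vertex, positive inside, zero on the two sides, and homogeneous of degree $-2\alpha$. Being the square of a harmonic function, it has Laplacian $2|\nabla\operatorname{Im}\zeta^{-\alpha}|^2=2\alpha^2|\zeta|^{-2\alpha-2}$.

Let $g=G\circ\phi$ on ${\bf N}^2$ and $g=0$ on the rest of ${\bf Z}^2$. As $G$ vanishes on the sides of the sector, $g=G\circ\phi$ at all eight neighbors of any $m\in{\bf N}^2\setminus\{(1,1)\}$. The third derivatives of $G$ are $O(|\zeta|^{-2\alpha-3})$ on the sector, so Taylor's formula gives, uniformly in such $m$,
\[
\Delta^*g(m)=\alpha^2\sin^2\theta\,|\phi(m)|^{-2\alpha-2}+O(|\phi(m)|^{-2\alpha-3}).
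\]
Hence there are $c>0$ and a finite non-empty set $K\subset{\bf N}^2$ such that
\begin{equation}\label{eq:sub}
\Delta^*g(i,j)\geq c\,(i+j)^{-2\alpha-2},\qquad (i,j)\in{\bf N}^2\setminus K.
\end{equation}

For $\epsilon>0$, the function $g_\epsilon=\max(g-\epsilon,0)$ is supported on the finite set $D_\epsilon=\{g>\epsilon\}\subset{\bf N}^2$. We have $g_\epsilon\geq g-\epsilon$ everywhere, with equality on $D_\epsilon$, so $\Delta^*g_\epsilon\geq\Delta^*g$ on $D_\epsilon$. We have $g_\epsilon\geq0$ everywhere, with equality off $D_\epsilon$, so $\Delta^*g_\epsilon\geq0$ off $D_\epsilon$. Therefore, all sums being finite,
\[
\sum_{D_\epsilon}f\,\Delta^*g\leq\sum_{{\bf Z}^2}f\,\Delta^*g_\epsilon=\sum_{{\bf Z}^2}g_\epsilon\,\Delta f\leq0 .
\]
As $\epsilon\to0$, the sets $D_\epsilon$ increase to ${\bf N}^2$. With \eqref{eq:sub} we obtain
\[
c\sum_{(i,j)\in{\bf N}^2\setminus K}\frac{f(i,j)}{(i+j)^{2\alpha+2}}\leq\sum_{K}f\,|\Delta^*g|,
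\]
and the lemma holds with $M=1+c^{-1}\max_K|\Delta^*g|$.
\end{proof}

\begin{cor}\label{cor:growth}
For any positive harmonic function, $H(x,y)$ converges for $|x|,|y|<1$, and
\[
|A(x)|+|B(x)|=o\big((1-|x|)^{-2\alpha}\big),\qquad |x|\to1 .
\]
\end{cor}

\begin{proof}
The quantity $(n(1-r))^{2\alpha+2}r^{n-2}$ is bounded for $n\geq2$ and $r\in(0,1)$, and for fixed $n$ it tends to $0$ as $r\to1$. Take $n=i+j$. By Lemma \ref{lem:growth}, $H(r,r)$ is finite, and $(1-r)^{2\alpha+2}H(r,r)\to0$ by dominated convergence. By (H3), $L(r,r)=O((1-r)^2)$. So \eqref{eq:fe} gives $A(r)+B(r)=o((1-r)^{-2\alpha})$, which suffices because $A$ and $B$ have non-negative coefficients.
\end{proof}

\subsection{The kernel curve as an ellipse}\label{sec:kernel}
From now on, $(x,y)$ and $(u,v)$ are always related by
\[
u=\frac{1+x}{1-x},\qquad v=\frac{1+y}{1-y},\qquad\text{that is,}\qquad x=\frac{u-1}{u+1},\qquad y=\frac{v-1}{v+1}.
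\]
The unit disc corresponds to the right half plane, since
\begin{equation}\label{eq:cayley}
1-|x|^2=\frac{4\operatorname{Re}u}{|u+1|^2}.
\end{equation}

\begin{lem}\label{lem:Q}
We have $L(x,y)=\frac18(1-x)^2(1-y)^2Q(u,v)$, where
\begin{equation}\label{eq:Q}
Q(u,v)=\E\big[(\eta u+\xi v+\xi\eta)^2\big]-1 .
\end{equation}
\end{lem}

\begin{proof}
For $\xi\in\{-1,0,1\}$ one has $(u+1)^2x^{1-\xi}=u^2-1+2\xi(u+\xi)$, and similarly for $y$ and $\eta$. Multiplying out and using (H3),
\[
(u+1)^2(v+1)^2L(x,y)=2\,\E\big[\eta^2(u^2-1)+\xi^2(v^2-1)+2\xi\eta(u+\xi)(v+\eta)\big].
\]
The expression in square brackets equals $(\eta u+\xi v+\xi\eta)^2-1+(1-\xi^2)(1-\eta^2)$, and the last term vanishes because $p_{0,0}=0$. Finally, $u+1=2/(1-x)$ and $v+1=2/(1-y)$.
\end{proof}

The quadratic part of $Q$ is positive definite, and $Q(0,0)=-{\bf P}[\xi\eta=0]<0$ by (H4). So the real zeros of $Q$ form an ellipse \emph{with the origin in its interior}. Let $(u_0,v_0)$ be its center, and define $\rho>0$ by $Q(u_0,v_0)=-\rho^2$. Then
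\begin{equation}\label{eq:centered}
Q(u_0+U,v_0+V)=\sigma_2^2U^2-2\sigma_1\sigma_2UV\cos\theta+\sigma_1^2V^2-\rho^2 .
\end{equation}
Put $a=\rho/(\sigma_2\sin\theta)$, $b=\rho/(\sigma_1\sin\theta)$ and
\begin{equation}\label{eq:param}
u(z)=u_0+a\cos z,\qquad v(z)=v_0+b\cos(\theta-z).
\end{equation}
Since $\cos^2z-2\cos\theta\cos z\cos(\theta-z)+\cos^2(\theta-z)=\sin^2\theta$, we have $Q(u(z),v(z))=0$ for all $z\in{\bf C}$, and the real values of $z$ trace out the whole ellipse. Let $x(z)$ and $y(z)$ correspond to $u(z)$ and $v(z)$, and set
\[
S=\{0\leq\operatorname{Re}z\leq\theta\},\qquad \Omega_1=\{\operatorname{Re}u(z)>0\},\qquad \Omega_2=\{\operatorname{Re}v(z)>0\}.
\]

\begin{lem}\label{lem:cover}
We have $|u_0|<a$ and $|v_0|<b$. The open sets $\Omega_1$ and $\Omega_2$ cover the strip $S$. Its left edge lies in $\Omega_1$ and its right edge in $\Omega_2$.
\end{lem}

\begin{proof}
Every non-zero real linear form takes both signs on an ellipse surrounding the origin. Applied to $u$ and $v$, this gives the first assertion. Now fix $s\in[0,\theta]$ and consider the form
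\[
\ell(u,v)=\frac{\sin(\theta-s)}{a}\,u+\frac{\sin s}{b}\,v .
\]
For all $z\in{\bf C}$ we have $\ell(u(z),v(z))=\ell(u_0,v_0)+\sin\theta\cos(z-s)$. This is positive for some real $z$. It is therefore positive for every $z=s+\ii t$ with $t\in{\bf R}$, since then $\cos(z-s)=\cosh t\geq1$. Taking real parts,
\[
\frac{\sin(\theta-s)}{a}\operatorname{Re}u(s+\ii t)+\frac{\sin s}{b}\operatorname{Re}v(s+\ii t)>0 .
\]
Both coefficients are non-negative, the second vanishes for $s=0$, and the first for $s=\theta$. The other assertions follow.
\end{proof}

\subsubsection*{Example 1 (the simple random walk)}
If $p_{\pm1,0}=p_{0,\pm1}=1/4$, then $\theta=\pi/2$ and $Q=(u^2+v^2)/2-1$. The ellipse is the circle $u=\sqrt2\cos z$, $v=\sqrt2\sin z$.

\subsection{A Liouville lemma}
The last tool is classical.

\begin{lem}\label{lem:strip}
Let $F$ be analytic in a neighborhood of $S$ and real on both edges of $S$. Suppose that $F(s+\ii t)=o(e^{2\alpha|t|})$ as $|t|\to\infty$, uniformly in $s\in[0,\theta]$. Then there are constants $c_0,c_+,c_-$ such that $F(z)=c_0+c_+e^{\ii\alpha z}+c_-e^{-\ii\alpha z}$ on $S$.
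\end{lem}

\begin{proof}
The map $\omega=e^{\ii\alpha z}$ is a homeomorphism from $S$ onto the closed upper half plane minus $0$, conformal in the interior. As a function of $\omega$, $F$ is real on ${\bf R}\setminus\{0\}$, so it extends analytically to ${\bf C}\setminus\{0\}$ by Schwarz reflection. The extension is $o(|\omega|^2)$ at $\infty$ and $o(|\omega|^{-2})$ at $0$. By Cauchy's estimates, its Laurent series involves only $\omega^{-1}$, $1$ and $\omega$.
\end{proof}

\section{Solving the functional equation}

We first state the theorem in the form given in \cite{Ra}. Let $\delta(x)$ be the discriminant of $L(x,y)$ with respect to $y$. We count four roots for $\delta(x)$ and two for $L(x,0)$, placing any missing root at $\infty$. Let $x_4$ be the root of $\delta$ of largest modulus, and let $X_0(0)$ be a root of $L(x,0)$ of smallest modulus. With principal branches, define
\begin{equation}\label{eq:T}
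T(x)=\frac1{\sqrt{\frac13-\frac{2\psi(x)}{\delta''(1)}}},\qquad
\psi(x)=\begin{cases}\dfrac{\delta''(x_4)}6+\dfrac{\delta'(x_4)}{x-x_4}&\text{if }x_4\neq\infty,\\[3mm]
\dfrac{\delta''(0)}6+\dfrac{\delta'''(0)\,x}6&\text{if }x_4=\infty,\end{cases}
\end{equation}
and
\[
W(x)=\sin^2\Big(\frac\pi\theta\Big[\arcsin T(x)-\frac\pi2\Big]\Big),\qquad w(x)=W(x)-W(0).
\]

\begin{thm}[Raschel \cite{Ra}]\label{thm:main}
Assume {\rm(H1)--(H4)}, and let $f$ be a positive harmonic function. Then for $|x|<1$,
\[
H(x,0)=\mu\,\frac{w(x)+\nu}{L(x,0)},
\]
where $\nu=-w(X_0(0))$ and
\[
\mu=f(1,1)\times\begin{cases}
2p_{-1,1}/w''(0)&\text{if }p_{1,1}=0\text{ and }p_{0,1}=0,\\
p_{0,1}/w'(0)&\text{if }p_{1,1}=0\text{ and }p_{0,1}\neq0,\\
-p_{1,1}/w(X_0(0))&\text{if }p_{1,1}\neq0.
\end{cases}
\]
\end{thm}

We compute $H(x,y)$ in Section \ref{sec:solution}. We then recognize $w$ in the answer (Section \ref{sec:w}) and read off $\mu$ and $\nu$ (Section \ref{sec:constants}).

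\subsection{Expression of the generating function}\label{sec:solution}
The cosine maps the strip $|\operatorname{Re}z|<\pi$ onto ${\bf C}\setminus(-\infty,-1]$, and identifies only $z$ with $-z$. Since $\cos\alpha z$ is even, the relation
\[
C_\alpha(\cos z)=\cos\alpha z,\qquad|\operatorname{Re}z|<\pi,
\]
defines an analytic function $C_\alpha$ on ${\bf C}\setminus(-\infty,-1]$, the generalized Chebyshev function. As $|u_0|<a$ and $|v_0|<b$, the functions $C_\alpha(\frac{u-u_0}a)$ and $C_\alpha(\frac{v-v_0}b)$ are analytic for $\operatorname{Re}u>0$ and $\operatorname{Re}v>0$, respectively.

\begin{prop}\label{prop:main}
For any positive harmonic function there is a constant $\lambda\neq0$ such that, for $|x|,|y|<1$,
\begin{equation}\label{eq:main}
L(x,y)H(x,y)=\lambda\Big[C_\alpha\Big(\frac{u-u_0}a\Big)+C_\alpha\Big(\frac{v-v_0}b\Big)\Big].
\end{equation}
\end{prop}

\begin{proof}
We have $|x(z)|<1$ on $\Omega_1$ and $|y(z)|<1$ on $\Omega_2$. Set
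\[
F(z)=\begin{cases}A(x(z))&\text{for }z\in\Omega_1,\\ A(0)-B(y(z))&\text{for }z\in\Omega_2.\end{cases}
\]
On $\Omega_1\cap\Omega_2$ the two expressions agree by \eqref{eq:fe}, because $L(x(z),y(z))=0$. By Lemma \ref{lem:cover}, $F$ is thus analytic in a neighborhood of $S$. It is real on both edges, since $u(\ii t)=u_0+a\cosh t$ and $v(\theta+\ii t)=v_0+b\cosh t$ are real.

Let $z=s+\ii t$ with $0\leq s\leq\theta/2$. Then
\[
\operatorname{Re}u(z)\geq u_0+a\cos(\theta/2)\cosh t,\qquad |u(z)|\leq|u_0|+a\cosh t,
\]
and $\cos(\theta/2)>0$. For large $|t|$ it follows that $z\in\Omega_1$ and, by \eqref{eq:cayley}, that $1-|x(z)|$ lies between two positive multiples of $e^{-|t|}$. Corollary \ref{cor:growth} gives $F(z)=o(e^{2\alpha|t|})$, uniformly in $s$. For $\theta/2\leq s\leq\theta$, the same argument applies to $v$ and $B$.

Lemma \ref{lem:strip} now applies. Since $F(\ii t)=F(-\ii t)$, we have $c_+=c_-$, and so
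\[
F(z)=c_0+\lambda\cos\alpha z,\qquad z\in S.
\]
As $\alpha\theta=\pi$, on the two edges this reads
\[
A(x)=c_0+\lambda C_\alpha\Big(\frac{u-u_0}a\Big),\qquad A(0)-B(y)=c_0-\lambda C_\alpha\Big(\frac{v-v_0}b\Big),
\]
for real $u\geq u_0+a$ and $v\geq v_0+b$. By the identity theorem, both equalities hold on the unit disc. By \eqref{eq:fe}, their difference is \eqref{eq:main}. Finally $\lambda\neq0$, since neither $L$ nor $H$ is identically zero.
\end{proof}

\subsection{Identification of the conformal mapping}\label{sec:w}

\begin{lem}\label{lem:w}
We have $2T(x)^2-1=(u-u_0)/a$. Whenever this number lies in ${\bf C}\setminus(-\infty,-1]$,
\[
W(x)=\frac12-\frac12\,C_\alpha\Big(\frac{u-u_0}a\Big).
\]
\end{lem}

\begin{proof}
By \eqref{eq:centered}, the discriminant of $Q$ with respect to $v$ is a positive multiple of $a^2-(u-u_0)^2$. Substituting $v=\frac{1+y}{1-y}$ in a quadratic polynomial and multiplying by $(1-y)^2$ multiplies the discriminant by $4$. By Lemma \ref{lem:Q}, $\delta(x)$ is therefore a positive multiple of $(1-x)^4(a^2-(u-u_0)^2)$. Its roots are $1$ (twice) and the points corresponding to $u=u_0+a>0$ and $u=u_0-a<0$. The first of these, say $x_1$, lies inside the unit circle. The second lies outside, so it is $x_4$.

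The function $T$ is unchanged if $\delta$ is multiplied by a constant. If $x_4\neq\infty$, we may thus take $\delta=(x-1)^2(x-x_1)(x-x_4)$, for which
\begin{gather*}
\delta''(1)=2(1-x_1)(1-x_4),\qquad \delta'(x_4)=(x_4-1)^2(x_4-x_1),\\
\delta''(x_4)=2(x_4-1)(3x_4-2x_1-1).
\end{gather*}
If $x_4=\infty$, we take $\delta=(x-1)^2(x-x_1)$, for which $\delta''(1)=2(1-x_1)$ and $\psi(x)=x-(2+x_1)/3$. In these two cases \eqref{eq:T} becomes, respectively,
\begin{equation}\label{eq:T2}
\frac1{T(x)^2}=\frac{(x_4-x_1)(x-1)}{(1-x_1)(x-x_4)},\qquad \frac1{T(x)^2}=\frac{1-x}{1-x_1}.
\end{equation}
So $2T^2-1$ is the M\"obius function of $x$ that sends $x_1,x_4,1$ to $1,-1,\infty$, and the same is true of $(u-u_0)/a$.

Now write $(u-u_0)/a=\cos z$ with $|\operatorname{Re}z|<\pi$. Then $T=\cos(z/2)$ and $\arcsin T-\pi/2=\pm z/2$, whence $W=\sin^2(\alpha z/2)=(1-\cos\alpha z)/2$.
\end{proof}

\subsection{The constants}\label{sec:constants}

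\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\mu=-2\lambda\neq0$. By Lemma \ref{lem:w}, there is a constant $\nu$ such that
\begin{equation}\label{eq:section}
\mu(w(x)+\nu)=\lambda\Big[C_\alpha\Big(\frac{u-u_0}a\Big)+C_\alpha\Big(\frac{1-v_0}b\Big)\Big]
\end{equation}
wherever the right-hand side is defined. Taking $y=0$, that is $v=1$, in \eqref{eq:main} gives $L(x,0)H(x,0)=\mu(w(x)+\nu)$ for $|x|<1$.

\smallskip
\emph{Value of $\nu$.} We must check that \eqref{eq:section} is defined and vanishes at $X_0(0)$, a point that may lie outside the unit disc. Since $(1-v_0)/b>-1$, we can write $(1-v_0)/b=\cos\varphi$, where $\varphi\in[0,\pi)$ or $\varphi$ is purely imaginary. By \eqref{eq:centered}, the two roots of $Q(u,1)$ are $u(\theta\pm\varphi)$, so those of $L(x,0)$ are $x(\theta\pm\varphi)$.

If $\varphi$ is purely imaginary, we choose its sign so that $X_0(0)=x(\theta-\varphi)$. If $\varphi$ is real, both roots are real or infinite. Neither is in $(0,\infty)$, as $L(x,0)$ has non-negative coefficients, so $u(\theta\pm\varphi)\in[-1,1]$. On that interval $|x|=\frac{1-u}{1+u}$ is decreasing, and $u(\theta-\varphi)-u(\theta+\varphi)=2a\sin\theta\sin\varphi\geq0$. So again $X_0(0)=x(\theta-\varphi)$.

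In both cases $|\operatorname{Re}(\theta-\varphi)|<\pi$. At $X_0(0)$, the bracket in \eqref{eq:section} therefore equals $\cos(\pi-\alpha\varphi)+\cos\alpha\varphi=0$, and $\nu=-w(X_0(0))$.

\smallskip
\emph{Value of $\mu$.} Compare the terms of lowest order in
\[
(p_{1,1}+p_{0,1}x+p_{-1,1}x^2)H(x,0)=\mu(w(x)+\nu).
\]
If $p_{1,1}\neq0$, we get $p_{1,1}f(1,1)=\mu\nu$. If $p_{1,1}=0$ and $p_{0,1}\neq0$, we get $p_{0,1}f(1,1)=\mu w'(0)$. Otherwise $p_{-1,1}\neq0$ and $p_{-1,1}f(1,1)=\mu w''(0)/2$. In each case the left-hand side is non-zero, so we may divide and obtain the stated value.
\end{proof}

\subsection{Examples}

\subsubsection*{Example 1 (continued)}
Here $C_2(\zeta)=2\zeta^2-1$, so the bracket in \eqref{eq:main} is $u^2+v^2-2=2Q(u,v)$. By Lemma \ref{lem:Q}, $H(x,y)$ is a multiple of $(1-x)^{-2}(1-y)^{-2}$, and $f(i,j)=f(1,1)\,ij$.

\subsubsection*{Example 2 (Kreweras' walk)}
Let $p_{1,1}=p_{-1,0}=p_{0,-1}=1/3$. Then $3Q=(u+v+1)^2+u^2+v^2-3$, which gives $u_0=v_0=-1/3$, $a=b=4/3$ and $\alpha=3/2$. We have $C_{3/2}(\zeta)=(2\zeta-1)\sqrt{(1+\zeta)/2}$ and $(u-u_0)/a=(2+x)/(2-2x)$. Hence
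\[
H(x,0)=\frac{f(1,1)}2\left(1+\frac{(1+2x)\sqrt{1-x/4}}{(1-x)^{3/2}}\right).
\]

\section{Application: existence and uniqueness}\label{sec:application}

In \cite{Ra}, the following statement is phrased as the reduction of the Martin boundary to a point.

\begin{cor}\label{cor:unique}
Under {\rm(H1)--(H3)}, a positive harmonic function exists. Under {\rm(H1)--(H4)}, it is unique up to a positive factor.
\end{cor}

\begin{proof}
Uniqueness is contained in \eqref{eq:main}. Existence follows from Lemma \ref{lem:growth} by the usual compactness argument, which we spell out.

First, the walk can go from any $m$ to a point of $m+{\bf N}^2$ without either coordinate dropping below its initial value. Indeed, $\xi+\eta$ is centered and not identically zero, so one of $(1,1)$, $(1,0)$, $(0,1)$ is a possible step. The first case is clear. In the second, take the step $(1,0)$ twice and then a step with $\eta=1$. The third is symmetric. By iteration, from any point of ${\bf N}^2$ the walk can reach any translate of ${\bf N}^2$ while staying in ${\bf N}^2$.

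Let $h_n(m)$ be the probability that the walk started at $m$ visits $\{i+j\geq n\}$ strictly before it first lies outside ${\bf N}^2$. This function is positive on ${\bf N}^2$ and zero elsewhere. It is non-decreasing in each coordinate, as one sees by translating paths. On ${\bf N}^2$ it satisfies $\Delta h_n\leq0$, with equality where $i+j<n$. By Lemma \ref{lem:growth}, the functions $h_n/\sum_Kh_n$ are pointwise bounded, so a subsequence converges pointwise. The limit $f$ is non-negative, non-decreasing, and satisfies (P1), (P2) and $\sum_Kf=1$. It is thus positive on a translate of ${\bf N}^2$. By (P1) and the previous paragraph, it is positive on all of ${\bf N}^2$.
\end{proof}

\section{Extension: walks with diagonal steps only}\label{sec:diagonal}

Assume now that (H1)--(H3) hold and (H4) fails, so that $p_{1,1}=p_{-1,-1}>0$ and $p_{1,-1}=p_{-1,1}>0$ are the only non-zero weights. The walk preserves the parity of $i+j$. Doubling a positive harmonic function on the points where $i+j$ is odd gives another one, with the same $f(1,1)$ and a different $f(2,1)$. So uniqueness fails, and $H(x,0)$ is not determined by $f(1,1)$. The formula of Theorem \ref{thm:main} is in fact undefined: we have $\delta(x)=-4p_{1,1}p_{1,-1}(x^2-1)^2$, so $x_1=x_4=-1$, and the denominator of $T$ vanishes identically by the computation leading to \eqref{eq:T2}. The correct statement is the following.

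\begin{prop}
For these walks, any positive harmonic function satisfies
\[
L(x,y)H(x,y)=c_+(u^\alpha+v^\alpha)+c_-(u^{-\alpha}+v^{-\alpha}),\qquad |x|,|y|<1,
\]
for some constants $c_+$ and $c_-$. It is unique up to one positive factor on each of the two parity classes of $i+j$.
\end{prop}

\begin{proof}
Corollary \ref{cor:growth} and Lemmas \ref{lem:Q} and \ref{lem:strip} do not use (H4). Since $\xi^2=\eta^2=1$, we now have $Q=u^2-2uv\cos\theta+v^2$, and we replace \eqref{eq:param} by $u(z)=e^{\ii z}$, $v(z)=e^{\ii(z-\theta)}$. The closed left half of $S$ lies in $\Omega_1$, and there $1-|x(s+\ii t)|$ lies between two positive multiples of $e^{-|t|}$, by \eqref{eq:cayley}. The same holds for $\Omega_2$ and $y$ on the closed right half. Moreover, $u$ is real on the left edge and $v$ on the right edge.

Lemma \ref{lem:strip} therefore applies to the function $F$ defined as in the proof of Proposition \ref{prop:main}. On the two edges it gives
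\[
A(x)=c_0+c_+u^\alpha+c_-u^{-\alpha},\qquad A(0)-B(y)=c_0-c_+v^\alpha-c_-v^{-\alpha},
\]
and the formula follows as before. In particular, the positive harmonic functions span a space of dimension at most two. This space contains the restrictions of any one of them to the two parity classes, which thus form a basis.
\end{proof}

\end{document}
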